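\documentclass{amsart}
\usepackage{fullpage}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Res}{\operatorname*{Res}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Zc}{\mathcal{Z}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Sc}{\mathcal{S}}

\begin{document}

\title[A natural boundary for the genus expansion]{A natural boundary for the genus expansion of a polynomial matrix integral, and the failure of large $N$ resurgence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The genus expansion of a matrix partition function is in general divergent. It is widely expected to be resurgent, meaning that its Borel transform can be continued indefinitely and meets only isolated singularities. We show that this fails for a convergent integral over unitary and complex matrices with a real, polynomial, single-trace action. The logarithm of the integral has a complete expansion in powers of $N^{-2}$, with coefficients analytic in the couplings. We prove that at arbitrarily weak coupling its Borel transform has a natural boundary along two explicit curves. The expansion is Borel summable along the imaginary axis and in no other direction. The proof rests on the meromorphic continuation of a generating function for the first row of a random partition.
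\end{abstract}
\maketitle
\tableofcontents

\section{Motivation and Background}

The subject of this paper is the large $N$ expansion of the integral
\begin{equation}\label{ZN}
Z_N(t,\eps)=\Big(\frac N\pi\Big)^{2N^2}\int
\exp\Big\{-N\,\|XU-tU^2X\|^2-N\,\|YU-\eps AY\|^2\Big\}\,dX\,dY\,dU\,dA ,
\end{equation}
where $\|B\|^2=\Tr B^*B$. All four matrices are $N\times N$. The matrices $X$ and $Y$ are complex and carry Lebesgue measure, $U$ is a Haar unitary, and $A$ is the upper left block of a Haar unitary of size $2N$. The action is the trace of a self-adjoint polynomial. The integral converges for $-1<t,\eps<1$, and $Z_N(0,0)=1$.

We prove three results, Theorems \ref{expansion}, \ref{main} and \ref{row}. The first says that (\ref{ZN}) has an expansion of the kind which Ercolani and McLaughlin \cite{EM} established for one Hermitian matrix.

\begin{thm}\label{expansion}
There is $T>0$ such that, uniformly for real $t,\eps$ with $|t|,|\eps|\le T$,
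\begin{equation}\label{genus}
\log Z_N(t,\eps)=\sum_{g=1}^{k}N^{2-2g}e_g(t,\eps)+O(N^{-2k}),\qquad N\to\infty,
\end{equation}
for every $k\ge1$. All the $e_g$ are holomorphic in the complex polydisc $|t|,|\eps|<T$.
\end{thm}

The planar term $N^2e_0$ vanishes in this model. Let $F=\sum_{g\ge1}N^{2-2g}e_g$ be the formal series, and let
\[
\widehat F(s)=\sum_{g\ge1}e_g(t,\eps)\,\frac{s^{2g-2}}{(2g-2)!}
\]
be its Borel transform. To describe how far $\widehat F$ can be continued, let $x_\pm(s)$ be the two roots of
\begin{equation}\label{roots}
4x(1-x)=e^{-s},
\end{equation}
and put
\[
\rho=\frac1{t\eps^2},\qquad \Gamma=\big\{s:\ \max(|x_+(s)|,|x_-(s)|)=\rho\big\}.
\]
We will see that $\Gamma$ is a graph $\re s=-\gamma(\im s)$. The function $\gamma$ is continuous, even and $2\pi$-periodic, with $4\rho(\rho-1)\le e^{\gamma}\le4\rho^2$, so $\Gamma$ is very close to a vertical line. Let
\[
\Rc=\{s:\ |\re s|<\gamma(\im s)\}
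\]
be the region between $\Gamma$ and $-\Gamma$. For $\cos\theta\ne0$, let $s(\theta)$ be the first point at which the ray $\arg s=\theta$ meets $\partial\Rc$. Our main result is the following.

\begin{thm}\label{main}
There is $T>0$ such that the following hold whenever $0<t\le T$ and $0<\eps\le t^2$.
\begin{itemize}
\item[A.] The function $\widehat F$ is holomorphic in the strip $|\re s|<1$, where $|\widehat F(s)|\le Ce^{C|s|}$.
\item[B.] For all but countably many $\theta$, it continues analytically along the half-open segment $[0,s(\theta))$.
\item[C.] There is no $\theta$ with $\cos\theta\neq0$ for which it continues analytically along the closed segment $[0,s(\theta)]$.
\end{itemize}
In particular the genus expansion (\ref{genus}) is not resurgent. It is Borel summable in the directions $\pm\pi/2$, in the sense of Nevanlinna, and in no other direction.
\end{thm}

\begin{rem}
Taking $\eps=t^2$ gives a single polynomial action, depending on one coupling, for which resurgence fails at every small $t>0$. The compact variables $U$ and $A$ are essential to our argument. We do not decide whether the same can happen for a polynomial action in Hermitian matrices alone.
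\end{rem}

\subsection{Motivation: summing the genus expansion}

Once a genus expansion is known to exist, one wants to recover the integral from it. The coefficients typically grow like $(2g)!$, and the standard procedure is to form the Laplace integrals
\begin{equation}\label{laplace}
N\int_0^{e^{i\theta}\infty}e^{-Ns}\,\widehat F(s)\,ds,\qquad |\theta|<\pi/2 .
\end{equation}
If singularities lie on the positive axis, one moves $\theta$ slightly away from $0$. The singularities are then used to determine the exponentially small corrections to (\ref{laplace}).

This procedure presupposes that $\widehat F$ can be continued. A series is called \emph{resurgent} if its Borel transform is endlessly continuable: for each $L$ there is a finite set such that continuation is possible along every path of length less than $L$ which avoids that set \cite{Ec,CNP,KS}. For a resurgent series, all but countably many rays are therefore free of singularities. Theorem \ref{main} says that for (\ref{ZN}) only two rays are free, and that none of the integrals (\ref{laplace}) exists. The other usual normalizations of the Borel transform differ from ours by differentiating or integrating in $s$, which does not affect these statements.

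\subsection{Motivation: several matrices and graphical enumeration}

The coefficients in the one-matrix expansion count maps \cite{BIZ,EM}. At weak coupling, expansions to all orders also hold for several Hermitian matrices \cite{MS}, and for Haar unitaries coupled to deterministic matrices such as projections \cite{CGM,GN}. Their coefficients count maps with additional structure \cite{MS,CGM,BdA}. The integral (\ref{ZN}) is assembled from the ingredients of these two classes. It can also be read as a gauge theory on a lattice with one site, with link variable $U$ and matter fields in the adjoint representation.

In this generality there is no orthogonal polynomial recursion and no algebraic spectral curve to rely on. So one may ask whether resurgence belongs to the large $N$ expansion as such, or to the special structure of the examples in which it has been observed.

\subsection{Brief discussion of history}

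The expansion proposed by Bessis, Itzykson and Zuber \cite{BIZ} was proved in \cite{EM}; see \cite{BG} for general one-cut potentials. Its divergence was attributed to the tunnelling of single eigenvalues by David \cite{Da}, and this was developed into precise large genus predictions in \cite{MSW}. Mari\~no \cite{Ma} and Aniceto, Schiappa and Vonk \cite{ASV} organized these effects by means of \'Ecalle's theory. There is now extensive evidence for resurgence in one-matrix models; a recent account is \cite{KRSST}.

The same picture has been put forward for large $N$ expansions in general. For instance, Couso-Santamar\'{\i}a, Schiappa and Vaz \cite{CSV} propose resurgent summation as a way to define and compute gauge theories at finite $N$, including theories with neither supersymmetry nor integrability. This is a working hypothesis rather than a conjecture with stated limits. Theorem \ref{main} shows that a polynomial action, a positive measure and weak coupling do not suffice for it.

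On the rigorous side, factorial bounds are known for topological recursion \cite{Ey,BEG}, and the question of resurgence is raised in \cite{Ey}. Borel summability for the spectral curves of the Painlev\'e equations is treated in \cite{Pain}. We know of no earlier polynomial matrix integral whose genus expansion was shown not to be resurgent. Natural boundaries in a \emph{coupling constant} at $N=\infty$, as in $\prod_k(1-q^k)^{-1}$, are of course familiar, but they do not by themselves say anything about the Borel plane.

Several of our tools are classical. The exact Gaussian moments of traces of a Haar unitary are due to Diaconis and Shahshahani \cite{DS}; for their use in double-trace integrals see \cite{AMMPV,Mu}. Schur function averages for truncated unitaries appear in \cite{FK}. We use Bernstein's formula for adding a row to a partition \cite[I.5, Example 29]{Mac}. Singling out one long row is the counterpart, for partitions, of singling out one tunnelling eigenvalue.

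\subsection{A character formula, and the first row of a partition}

We use the notation of \cite{Mac}. Thus $|\lam|$, $\ell(\lam)$ and $\lam'$ are the size, length and transpose of a partition, $c(\square)$ is the content of a box, and the Schur function $s_\lam$ is regarded as a polynomial in the power sums $p_k$. Put
\begin{equation}\label{WD}
W=\exp\sum_{k\ge1}\frac{t^k}{k}\big(p_{2k}\bar p_k+p_k\bar p_{2k}\big),
\qquad
D_\lam(N)=\prod_{\square\in\lam}\frac{N+c(\square)}{2N+c(\square)} .
\end{equation}
Let $\langle\cdot\rangle$ be the expectation under which the variables $\xi_k=p_k/\sqrt k$ are independent standard complex Gaussians, and set
\[
\langle f\rangle_t=\frac{\langle Wf\rangle}{\langle W\rangle},\qquad m_\lam=\big\langle|s_\lam|^2\big\rangle_t .
\]
We will show that, as formal series in $1/N$,
\begin{equation}\label{char}
F=\log\langle W\rangle+\log\Zc,\qquad \Zc=\sum_\lam\eps^{2|\lam|}\,m_\lam\,D_\lam(N).
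\end{equation}
Write $\lam=(n,\nu)$, where $n$ is the first row and $\nu$ consists of the remaining rows, and define
\[
G_\nu(u)=\sum_{n\ge\nu_1}m_{(n,\nu)}\,u^n .
\]
The singularities of these functions lie in the set
\[
\Pc=\bigcup_{j\ge1}\Pc_j,\qquad \Pc_j=\big\{u:\ (tu)^{2^j-1}=t\big\}.
\]
This set is discrete in the disc $|u|<1/t$, and it accumulates at every point of the boundary circle.

\begin{thm}\label{row}
There are $T,C>0$ such that for $0<t\le T$ each $G_\nu$ is meromorphic in $|u|<1/t$, with at most simple poles, all in $\Pc$. Moreover:
\begin{itemize}
\item[(a)] For each $r<1/t$ there is $M$, independent of $\nu$, such that
\[
|G_\nu(u)|\le M\,(C/t^2)^{|\nu|}\,\frac{|u|^{\nu_1}}{\dist(u,\Pc)},\qquad |u|\le r .
\]
\item[(b)] If $u_0\in\Pc_j$ with $j\ge3$, and $0<\tau\le t^4$, then
$\displaystyle\sum_\nu\tau^{|\nu|}\Res_{u=u_0}G_\nu\ne0$.
\end{itemize}
\end{thm}

The two halves of the action thus play different roles. The first couples $\Tr U^k$ to $\Tr U^{2k}$. This gives the traces a lacunary covariance, resembling the series $\sum_a z^{2^a}$, and produces the poles $\Pc$. The second supplies the factors $D_\lam(N)$, which carry those poles into the Borel plane through the substitution $u=\eps^2x_\pm(s)$.

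Section \ref{sec:exp} derives (\ref{char}) and proves Theorem \ref{expansion}. Section \ref{sec:row} computes the covariance and proves Theorem \ref{row}. Section \ref{sec:borel} treats the Borel transforms of the $D_\lam$, and Section \ref{sec:main} proves Theorem \ref{main}. One elementary estimate is left to the Appendix.

Throughout, $C$ denotes an absolute constant. The letter $M$ denotes a constant which may depend on $t$, $\eps$ and a compact set, but never on a partition. Both may change from line to line. We start with $T<1/128$ and decrease $T$ finitely many times. We use freely that there are at most $2^n$ partitions of $n$.

\section{The genus expansion}\label{sec:exp}

\subsection{An exact formula at finite $N$}

Let $\E_U$ denote the Haar expectation, with $p_k=\Tr U^k$.

\begin{lem}\label{exact}
For real $t,\eps\in(-1,1)$,
\[
Z_N=\sum_{\ell(\lam)\le N}\eps^{2|\lam|}\,D_\lam(N)\,\E_U\big[W|s_\lam|^2\big].
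\]
\end{lem}

\begin{proof}
Let $u_i$ and $a_i$ be the eigenvalues of $U$ and $A$. The linear maps $X\mapsto X-tU^2XU^{-1}$ and $Y\mapsto Y-\eps AYU^{-1}$ have eigenvalues $1-tu_i^2\bar u_j$ and $1-\eps a_i\bar u_j$. The integrals over $X$ and $Y$ therefore give
\[
\prod_{i,j}|1-tu_i^2\bar u_j|^{-2}\prod_{i,j}|1-\eps a_i\bar u_j|^{-2}
=W\,\Big|\sum_{\ell(\lam)\le N}\eps^{|\lam|}s_\lam(A)\overline{s_\lam(U)}\Big|^2 ,
\]
by the Cauchy identity. The sum converges uniformly because $A$ is a contraction.

Let $V$ be the Haar unitary of size $2N$, and let $P$ be the projection onto the first $N$ coordinates. Then $s_\lam(A)=s_\lam(PV)$. Schur orthogonality on $U(2N)$ and the hook-content formula give
\[
\E\big[s_\lam(A)\overline{s_\mu(A)}\big]=\delta_{\lam\mu}\,\frac{s_\lam(PP^*)}{s_\lam(I_{2N})}=\delta_{\lam\mu}D_\lam(N).\qedhere
\]
\end{proof}

\subsection{Passage to Gaussian variables}

\begin{lem}\label{gauss}
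For complex $t$ with $|t|\le1/128$, all $\lam$ and all $N$,
\[
\big|\langle W|s_\lam|^2\rangle\big|\le C\,16^{|\lam|},\qquad
\big|\E_U[W|s_\lam|^2]-\langle W|s_\lam|^2\rangle\big|\le C\,4^{-N}16^{|\lam|}.
\]
The function $\langle W|s_\lam|^2\rangle$ is holomorphic in $t$.
\end{lem}

\begin{proof}
If $\mu$ has $n_k$ parts equal to $k$, put $\pi_\mu=\prod_k\xi_k^{n_k}/\sqrt{n_k!}$. Then $\langle\pi_\mu\bar\pi_\kappa\rangle=\delta_{\mu\kappa}$, and in each degree the $\pi_\mu$ are related to the Schur functions by an orthogonal matrix. Hence $\E_U[\pi_\mu\bar\pi_\kappa]$ is an entry of the orthogonal projection onto the span of the $s_\lam$ with $\ell(\lam)\le N$. It has modulus at most $1$, and it equals $\delta_{\mu\kappa}$ unless $|\mu|=|\kappa|>N$.

For $f=\sum f_{\mu\kappa}\pi_\mu\bar\pi_\kappa$ put $|f|_r=\sum|f_{\mu\kappa}|\,r^{|\mu|+|\kappa|}$. Termwise integration gives
\begin{equation}\label{compare}
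|\langle f\rangle|\le|f|_2,\qquad |\E_Uf-\langle f\rangle|\le2\cdot4^{-N}|f|_2 .
\end{equation}
For $\langle\cdot\rangle$ this is legitimate whenever $|f|_2<\infty$. For $\E_U$ it is legitimate when $f=W|s_\lam|^2$, because $|p_k|\le N$. Since $(a+b)!\le2^{a+b}a!\,b!$, we have $|fg|_2\le|f|_r|g|_r$ with $r=2\sqrt2$. For this $r$, the Cauchy--Schwarz inequality gives $|s_\lam\bar s_\lam|_r\le 8^{|\lam|}2^{|\lam|}$.

It remains to bound $|W|_r$. Expanding the exponential,
\[
W=\sum_{(i_k),(j_k)}\ \prod_k\frac{(\sqrt2\,t^k)^{i_k+j_k}}{i_k!\,j_k!}\,(\xi_{2k}\bar\xi_k)^{i_k}(\xi_k\bar\xi_{2k})^{j_k}.
\]
The exponent of each $\xi_k$, and of each $\bar\xi_k$, is a sum of at most two of the indices. By the same inequality for factorials, the monomial displayed is some $\pi_\mu\bar\pi_\kappa$ multiplied by at most $\prod_k2^{i_k+j_k}i_k!\,j_k!$. Therefore
\[
|W|_r\le\prod_k\big(1-2\sqrt2\,|t|^kr^{3k}\big)^{-2}\le\prod_k\big(1-(64|t|)^k\big)^{-2}\le C .
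\]
Now apply (\ref{compare}). The series converge uniformly in $t$, which gives holomorphy.
\end{proof}

Since $\langle W\rangle=1$ at $t=0$, we may choose $T$ so that, for complex $|t|\le T$,
\begin{equation}\label{mbound}
|\langle W\rangle-1|\le\tfrac12,\qquad |m_\lam|\le C\,16^{|\lam|}.
\end{equation}

\subsection{Proof of Theorem \ref{expansion}}

Let $n=|\lam|\ge1$. The function $D_\lam$ is holomorphic for $|N|\ge n$, including $N=\infty$, and each of its factors has modulus at most $2$ there. So $D_\lam=\sum_rd_{\lam,r}N^{-r}$ with $|d_{\lam,r}|\le2^nn^r$. For all integers $N,k\ge1$ we have
\[
\Big|\mathbf 1_{\ell(\lam)\le N}\,D_\lam(N)-\sum_{r<k}d_{\lam,r}N^{-r}\Big|\le2^{n+2}\Big(\frac{2n}N\Big)^k .
\]
For $N\ge2n$ this follows by summing the tail of the series. For $N<2n$ it follows by estimating the two terms separately, the first being at most $1$.

Combining this with Lemmas \ref{exact} and \ref{gauss} and with (\ref{mbound}), we obtain for small $T$
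\[
Z_N=\langle W\rangle\sum_{r<k}\Zc_rN^{-r}+O(N^{-k}),\qquad \Zc_r=\sum_\lam\eps^{2|\lam|}m_\lam d_{\lam,r}.
\]
The $\Zc_r$ are the coefficients of the series $\Zc$ in (\ref{char}). They are holomorphic for $|t|,|\eps|<T$, and $\Zc_0=1+O(\eps^2)$.

The substitution $p_k\mapsto-p_k$ preserves both $W$ and the Gaussian measure, and it sends $s_\lam$ to $\pm s_{\lam'}$. Thus $m_{\lam'}=m_\lam$. Since also $D_{\lam'}(N)=D_\lam(-N)$, the odd coefficients $\Zc_r$ vanish. Taking logarithms proves Theorem \ref{expansion} and formula (\ref{char}). \qed

\section{The first row: exact formula and analytic continuation}\label{sec:row}

From now on $0<t\le T$.

\subsection{The covariance of the traces}

We have $\log W=\sum_{k,l}L_{kl}\xi_k\bar\xi_l$, where $L_{k,2k}=L_{2k,k}=\sqrt2\,t^k$ and all other entries vanish. The operator $L$ is real, symmetric and of trace class, and its norm is at most $1/2$. So under $\langle\cdot\rangle_t$ the sequence $\xi$ is centered and circular Gaussian, with covariance $Q=(I-L)^{-1}$ of norm at most $2$. For $|z|,|w|<1$ define
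\[
K(z,w)=\sum_{k,l\ge1}\frac{Q_{kl}}{\sqrt{kl}}\,z^kw^l=\sum_{k\ge1}\frac{a_k(w)}{k}\,z^k .
\]

\begin{lem}\label{kernel}
There is a symmetric function $K_1$, holomorphic for $|z|,|w|<1/t$, such that
\begin{equation}\label{product}
e^{K(z,w)}=e^{K_1(z,w)}\prod_{a,b\ge0}\Big(1-t^{-2}(tz)^{2^a}(tw)^{2^b}\Big)^{-1}.
\end{equation}
Each $a_k$ is holomorphic for $|w|<1/t$, and $|a_k(w)|\le22\,k\,t^{-k}(1-t|w|)^{-2}$.
\end{lem}

\begin{proof}
Write $K=\sum K_{kl}(tz)^k(tw)^l$, so that $K_{kl}=t^{-k-l}Q_{kl}/\sqrt{kl}$. The Neumann series expresses $Q_{kl}$ as a sum over walks from $l$ to $k$ in the graph with edges $\{i,2i\}$, where the edge $\{i,2i\}$ has weight $\sqrt2\,t^i$.

Consider a walk whose lowest vertex is $i$, with $k=2^ai$ and $l=2^bi$. It makes $b+e$ steps down and $a+e$ steps up, for some $e\ge0$. Exactly one such walk has $e=0$. Its weight is $2^{(a+b)/2}t^{k+l-2i}$, so it contributes $t^{-2i}/i$ to $K_{kl}$. Summing these contributions over $i$, $a$ and $b$ gives the logarithm of the product in (\ref{product}).

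If $e\ge1$, the $2e$ additional steps form $e$ pairs of opposite crossings of an edge, and each pair has weight at most $2t^{2i}$. There are at most $2^{a+b+2e}$ such walks. Their total contribution to $K_{kl}$ is therefore at most
\[
\sum_{i\ge1}\frac{t^{-2i}}{i}\,\frac{kl}{i^2}\sum_{e\ge1}(8t^{2i})^e\le16\,kl\sum_{i\ge1}i^{-3}\le20\,kl .
\]
These contributions define $K_1$, which is thus holomorphic in the stated bidisc. Finally $0\le K_{kl}\le2t^{-2k}+20kl$ and $a_k(w)=kt^k\sum_lK_{kl}(tw)^l$, which gives the last assertion.
\end{proof}

\subsection{A contour integral for $G_\nu$}

For every integer $n$, define $s_{(n,\nu)}$ by the Jacobi--Trudi determinant. It is the usual Schur function if $n\ge\nu_1$. Otherwise it is either zero or, up to sign, a Schur function of degree $n+|\nu|$. Bernstein's formula \cite[I.5, Example 29]{Mac} states that
\begin{equation}\label{bernstein}
\sum_{n\ge-|\nu|}s_{(n,\nu)}\,z^n=\exp\Big(\sum_{k\ge1}\frac{p_kz^k}k\Big)\,s_\nu\big(p_1-z^{-1},\,p_2-z^{-2},\,\dots\big).
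\end{equation}
The right side is a holomorphic function of $z$, for $0<|z|<1$, with values in $L^2$ of our Gaussian measure.

Multiply (\ref{bernstein}) by the same expression in $\bar p$ and $w$, and take the expectation. The two exponentials produce the factor $e^K$ and shift the Gaussian variables. For $0<|z|,|w|<1$ we get
\begin{equation}\label{twovar}
\sum_{n,n'}\big\langle s_{(n,\nu)}\bar s_{(n',\nu)}\big\rangle_t\,z^nw^{n'}=e^{K(z,w)}\,\Phi_\nu(z,w),
\qquad \Phi_\nu(z,w)=\big\langle s_\nu(y)\,s_\nu(y')\big\rangle_t,
\end{equation}
where the power sums in the last expression are
\[
y_k=p_k+a_k(w)-z^{-k},\qquad y_k'=\bar p_k+a_k(z)-w^{-k}.
\]
By Lemma \ref{kernel}, $\Phi_\nu$ is holomorphic for $0<|z|,|w|<1/t$. It is symmetric in $z$ and $w$, because the measure is invariant under complex conjugation.

\begin{lem}\label{Phi}
On compact subsets of $\{t\le|z|,|w|<1/t\}$ we have $|\Phi_\nu|\le M(2/t^2)^{|\nu|}$. At every point of this set, and for $0<\tau\le t^4$,
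\[
\sum_\nu\tau^{|\nu|}\Phi_\nu(z,w)\ne0 .
\]
\end{lem}

\begin{proof}
On a compact subset, $|y_k-p_k|$ and $|y_k'-\bar p_k|$ are at most $Mkt^{-k}$. Put $q=t^2/2$. By the Cauchy identity,
\[
\sum_\nu q^{|\nu|}|s_\nu(y)|^2=\exp\sum_k\frac{q^k|y_k|^2}k\le M\exp\Big(2\sum_kq^k|\xi_k|^2\Big),
\]
and likewise for $y'$. The right side is integrable, since $4q<1$ and $\sum q^k<\infty$. The Cauchy--Schwarz inequality now gives the bound on $\Phi_\nu$. It also allows us to sum under the expectation:
\[
\sum_\nu\tau^{|\nu|}\Phi_\nu=\Big\langle\exp\sum_k\frac{\tau^ky_ky_k'}k\Big\rangle_t
=\Big\langle\exp\sum_k(\eta_k+\alpha_k)(\bar\eta_k+\alpha_k')\Big\rangle_t .
\]
Here $\eta_k=\tau^{k/2}\xi_k$, and $\alpha,\alpha'\in\ell^2$ are deterministic.

The covariance of $\eta$ is real and of trace class, with eigenvalues $q_i\le2\tau$. Diagonalize it by a real orthogonal transformation, and let $\beta,\beta'\in\ell^2$ be the images of $\alpha,\alpha'$. The expectation factors into one-dimensional Gaussian integrals, and it equals
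\[
\prod_i\frac1{1-q_i}\cdot\exp\sum_i\frac{\beta_i\beta_i'}{1-q_i}.
\]
The product and the sum converge absolutely, so this number is not zero.
\end{proof}

Let $G_\nu^\sharp(u)=\sum_{n\ge-|\nu|}\langle|s_{(n,\nu)}|^2\rangle_t\,u^n$. For $0<|u|<1$ this is the constant term in $z$ of (\ref{twovar}) at $w=u/z$. We separate the factors $(a,b)=(0,0),(1,0),(0,1)$ from (\ref{product}), and we put
\begin{equation}\label{Enu}
E_\nu(z,w)=e^{K_1(z,w)}\,\Phi_\nu(z,w)\prod_{2^a+2^b\ge4}\Big(1-t^{-2}(tz)^{2^a}(tw)^{2^b}\Big)^{-1}.
\end{equation}
This symmetric function is meromorphic for $0<|z|,|w|<1/t$ and holomorphic for $0<|z|,|w|<t^{-1/2}$. With $z_1=1/(tu)$ and $z_2=tu^2$, we obtain
\begin{equation}\label{contour}
(1-u)\,G_\nu^\sharp(u)=I_\nu(u):=\frac1{2\pi i}\oint_{|z|=\sqrt{|u|}}\frac{E_\nu(z,u/z)}{(1-z/z_1)(1-z_2/z)}\,\frac{dz}z .
\end{equation}

\subsection{Proof of Theorem \ref{row}}

The integral $I_\nu$ is holomorphic in each of the two annuli
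\[
0<|u|<t^{-2/3}\qquad\text{and}\qquad t^{-2/3}<|u|<1/t .
\]
In the inner annulus $z_2$ lies inside the contour and $z_1$ lies outside, and (\ref{contour}) continues $G^\sharp_\nu$ to all of this annulus. In the outer annulus the positions of $z_1$ and $z_2$ are reversed. Since $z_1z_2=u$ and $E_\nu$ is symmetric, the residues of the integrand at $z_2$ and $z_1$ are $R_\nu(u)$ and $-R_\nu(u)$, where
\[
R_\nu(u)=\frac{E_\nu\big(tu^2,\,1/(tu)\big)}{1-t^2u^3}.
\]

For $u$ near the circle $|u|=t^{-2/3}$, let $J_\nu(u)$ be the same integral taken over $|z|=2t^{-1/3}$. This contour encloses both $z_1$ and $z_2$, and $2t^{-1/3}<t^{-1/2}$. So $J_\nu$ is holomorphic near that circle. It equals $I_\nu-R_\nu$ on the inner side and $I_\nu+R_\nu$ on the outer side. The continuation of $(1-u)G_\nu^\sharp$ is therefore $J_\nu+R_\nu$ near the circle, and beyond it
\begin{equation}\label{outer}
(1-u)\,G_\nu^\sharp(u)=I_\nu(u)+2R_\nu(u),\qquad t^{-2/3}<|u|<1/t .
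\end{equation}
The factors $1-u$ and $1-t^2u^3$ account for $\Pc_1$ and $\Pc_2$.

In the outer annulus the point $(z,w)=(tu^2,1/(tu))$ satisfies $1<|z|,|w|<1/t$. The monomials in (\ref{Enu}) become $t^{-2}(tu)^{2^{a+1}}u^{-2^b}$, and there are three cases.
\begin{itemize}
\item If $b\ge2$, the modulus is at most $t^{-2}|u|^{-4}<1$.
\item If $b=1$, then $a\ge1$ and the monomial is $(tu)^{2^{a+1}-2}$, again of modulus less than $1$.
\item If $b=0$, then $a\ge2$ and the monomial is $t^{-1}(tu)^{2^{a+1}-1}$. This factor has simple poles exactly on $\Pc_{a+1}$.
\end{itemize}
The sets $\Pc_j$ lie on distinct circles. Hence $G_\nu^\sharp$ is meromorphic in $0<|u|<1/t$, with at most simple poles, all in $\Pc$. The difference $G_\nu^\sharp-G_\nu$ is a Laurent polynomial, and $G_\nu$ is holomorphic at $0$. This proves the first assertion.

For $u_0\in\Pc_j$ with $j\ge3$, formula (\ref{outer}) shows that
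\[
\Res_{u=u_0}G_\nu=c(u_0)\,\Phi_\nu\big(tu_0^2,\,1/(tu_0)\big).
\]
Here $c(u_0)$ does not depend on $\nu$, and it is nonzero because it is an absolutely convergent product of nonzero factors. So (b) follows from Lemma \ref{Phi}.

It remains to prove (a). For $|u|\le1/32$, (\ref{mbound}) gives $|G_\nu(u)|\le C\,256^{|\nu|}|u|^{\nu_1}$. For $1/32\le|u|\le r$, our three formulas for $G_\nu^\sharp$ depend on $\nu$ only through $\Phi_\nu$. They do so linearly, and they involve only its values on a compact subset of $\{t\le|z|,|w|<1/t\}$. Lemma \ref{Phi} therefore gives
\[
|G_\nu^\sharp(u)|\le M(2/t^2)^{|\nu|}/\dist(u,\Pc).
\]
On the same set $|G_\nu^\sharp-G_\nu|\le M(C/t)^{|\nu|}$ by (\ref{mbound}), and $|u|^{\nu_1}\ge32^{-|\nu|}$. This proves (a). \qed

\section{Borel transforms of the content products}\label{sec:borel}

For a formal series $f=\sum_{r\ge0}f_rN^{-r}$ write $\widehat f(s)=\sum f_rs^r/r!$. Convolutions are taken along straight segments:
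\[
(f*g)(s)=s\int_0^1f(sy)\,g\big(s(1-y)\big)\,dy .
\]

\subsection{Removing the logarithm}

The following fact is standard; compare \cite{Sau}.

\begin{lem}\label{log}
Let $\Omega$ be an open set which is star-shaped about $0$, and let $f_0\ne0$. Then $\widehat f$ is holomorphic in $\Omega$ if and only if $\widehat{\log f}$ is. If $\widehat f\,'$ has at most exponential growth in $\Omega$, then so has $\widehat{\log f}$.
\end{lem}

\begin{proof}
If $\varphi$ has no constant term, the derivative of $\widehat{\varphi^k}$ is the $k$-fold convolution of $\widehat\varphi\,'$. If $|\widehat\varphi\,'(\sigma)|\le Me^{a|\sigma|}$ on $[0,s]$, this convolution is bounded by $M^k|s|^{k-1}e^{a|s|}/(k-1)!$. Now sum the series for $\log(1+\varphi)$ and for $e^\varphi$.
\end{proof}

By (\ref{char}), it is therefore enough to study $\widehat\Zc$ in place of $\widehat F$.

\subsection{Separating the first row}

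For $\lam=(n,\nu)$ we have
\[
D_\lam=D_{(n)}\,B_\nu,\qquad B_\nu(N)=\prod_{\square\in\nu}\frac{N+c(\square)-1}{2N+c(\square)-1}.
\]

\begin{lem}\label{entire}
The functions $\widehat D_\lam$ and $\widehat B_\nu$ are entire, $\widehat B_\nu(0)=2^{-|\nu|}$, and
\begin{align}
|\widehat D_\lam(s)|+|\widehat D_\lam'(s)|&\le C^{|\lam|+1}\exp\big(\tfrac12|\lam|\,|\re s|+2|s|\big),&& s\in\mathbb C,\label{Dhat}\\
|\widehat B_\nu'(s)|&\le C^{|\nu|+1}\exp\big(\tfrac12\nu_1|\re s|+2|s|\big),&&\re s\le0 .\label{Bhat}
\end{align}
\end{lem}

\begin{proof}
If $f$ is rational and bounded at infinity, then $\widehat f(s)=\frac1{2\pi i}\oint e^{Ns}f(N)\,dN/N$, for any contour surrounding $0$ and the poles of $f$. For $D_\lam$ take the boundary of the rectangle $|\re N|\le|\lam|/2+1$, $|\im N|\le1$. For $B_\nu$ take the boundary of $-\nu_1/2-1\le\re N\le|\nu|/2+1$, $|\im N|\le1$. On these contours $|D_\lam|\le C^{|\lam|}$ and $|B_\nu|\le C^{|\nu|}$, by Lemma \ref{content} in the Appendix.
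\end{proof}

For the first row we need an exact formula. Put
\[
\omega(s)=\frac2{\sqrt{1-e^{-s}}},\qquad \chi(s)=\frac1{2\pi\sqrt{e^s-1}},\qquad
\omega_n(s)=\frac{x_+(s)^n+x_-(s)^n}{\sqrt{1-e^{-s}}}.
\]
Each is $s^{-1/2}$ times a function holomorphic in $\mathbb C\setminus\{iy:|y|\ge2\pi\}$. We continue $s^{1/2}$ counterclockwise from the positive axis into the left half-plane. Convolution identities which hold for $s>0$ then hold for $\re s<0$ as well.

\begin{lem}\label{beta}
We have $\chi*\omega=1$, and for $\lam=(n,\nu)$,
\[
(\omega*\widehat D_\lam)'=2^{-|\nu|}\omega_n+\omega_n*\widehat B_\nu' .
\]
\end{lem}

\begin{proof}
Let $\mathcal L$ denote the Laplace transform. In terms of Euler's Gamma function,
\[
\mathcal L\omega=\frac{2\sqrt\pi\,\Gamma(N)}{\Gamma(N+\frac12)},\qquad
\mathcal L\chi=\frac{\Gamma(N+\frac12)}{2\sqrt\pi\,\Gamma(N+1)} .
\]
The product is $1/N$, which proves the first identity.

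The substitution (\ref{roots}) gives
\[
\mathcal L\omega_n=4^N\int_0^1x^{n}\,\big(x(1-x)\big)^{N-1}dx=D_{(n)}(N)\,\mathcal L\omega .
\]
For large $N$ we also have $\mathcal L\widehat D_\lam=D_\lam/N$ and $\mathcal L\widehat B_\nu=B_\nu/N$. Hence $\omega*\widehat D_\lam=\omega_n*\widehat B_\nu$, and we differentiate this identity.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:main}

Let $0<t\le T$ and $0<\eps\le t^2$. The function $\widehat\Zc$ is even, so for statements B and C we need only consider the left half-plane. The proof has five steps.

\medskip
\emph{Step 1: the strip.}
By (\ref{mbound}) and (\ref{Dhat}), the series
\[
\widehat\Zc=\sum_\lam\eps^{2|\lam|}m_\lam\widehat D_\lam
\]
and its derivative converge locally uniformly in $|\re s|<1$, and both are bounded there by $Ce^{2|s|}$. Lemma \ref{log} gives statement A.

\medskip
\emph{Step 2: the curve $\Gamma$.}
At a point of $\Gamma$, some root $x$ of (\ref{roots}) satisfies $|x|=\rho\ge|1-x|$. Thus $x=\rho e^{i\phi}$ with $|\phi|\le\arccos(1/(2\rho))$, and
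\[
-\re s=\log\big(4\rho|x-1|\big),\qquad -\im s\equiv\pi+\phi+\arg(x-1)\pmod{2\pi}.
\]
The last expression has positive derivative in $\phi$, and it increases from $0$ to $2\pi$. So $\Gamma$ is a graph with the properties stated in the first section. It is real analytic except at the points with $\im s\in2\pi\mathbb Z$, which we call corners. Away from the corners, exactly one root has modulus $\rho$.

The quantity $\max|x_\pm|$ is continuous and tends to $1$ as $\re s\to+\infty$. Hence it is less than $\rho$ to the right of $\Gamma$. It tends to infinity as $\re s\to-\infty$, so it exceeds $\rho$ to the left of $\Gamma$. In particular $|\eps^2x_\pm(s)|<1/t$ throughout $\Rc$. From (\ref{roots}) we also have
\begin{equation}\label{xbound}
|x_\pm(s)|\le2e^{|\re s|/2}.
\end{equation}

Define
\[
\Sc=\big\{s:\ \re s<0,\ \ \eps^2x_+(s)\in\Pc\ \text{ or }\ \eps^2x_-(s)\in\Pc\big\}.
\]
This set is countable. It lies in $\re s<-1$, by (\ref{xbound}), and it has no accumulation point in $\Rc$.

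\medskip
\emph{Step 3: continuation up to $\Gamma$.}
Put $\Psi=(\omega*\widehat\Zc)'$. Multiply the identity of Lemma \ref{beta} by $\eps^{2|\lam|}m_\lam$ and sum, first over $n$ and then over $\nu$. For small $s$ with $\re s<0$ all the sums converge absolutely, and we get
\begin{equation}\label{Psi}
\Psi=\sum_\nu\Big(2^{-|\nu|}\psi_\nu+\psi_\nu*\widehat B_\nu'\Big),\qquad
\psi_\nu(s)=\eps^{2|\nu|}\,\frac{G_\nu(\eps^2x_+(s))+G_\nu(\eps^2x_-(s))}{\sqrt{1-e^{-s}}} .
\end{equation}
We claim that this series converges all the way to $\Gamma$.

Let $s$ range over a compact subset of $\{s:\re s<0,\ [0,s]\subset\Rc\}$. Let $\sigma\in(0,s]$, and put $\delta(\sigma)=\min_\pm\dist(\eps^2x_\pm(\sigma),\Pc)$. The factor $|u|^{\nu_1}$ in Theorem \ref{row}(a) compensates for the growth in (\ref{Bhat}). Indeed, by (\ref{xbound}) and $e^{|\re s|}\le4\rho^2$,
\[
|\eps^2x_\pm(\sigma)|^{\nu_1}\,e^{\nu_1|\re(s-\sigma)|/2}\le\big(2\eps^2e^{|\re s|/2}\big)^{\nu_1}\le(4/t)^{|\nu|}.
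\]
Since $\eps^2/t^3\le t$, it follows that
\begin{equation}\label{dom}
|\psi_\nu(\sigma)|+\big|\psi_\nu(\sigma)\,\widehat B_\nu'(s-\sigma)\big|\le\frac{M\,(Ct)^{|\nu|}}{|\sigma|^{1/2}\,\delta(\sigma)} .
\end{equation}
For small $T$ the right side is summable over $\nu$. So (\ref{Psi}) continues $\Psi$ holomorphically to
\[
\Omega=\{s:\ \re s<0,\ [0,s]\subset\Rc\setminus\Sc\}.
\]

Because $\chi*\omega=1$, we have $\widehat\Zc=\chi*\Psi$, so $\widehat\Zc$ is holomorphic in $\Omega$ too. Only countably many rays meet $\Sc$. With Lemma \ref{log}, this proves statement B.

\medskip
\emph{Step 4: the singularities do not cancel.}
Let $s_0$ be the first point of $\Sc$ on its ray, and suppose that $[0,s_0]\subset\Rc$. Suppose also that, for a suitable labelling of the roots,
\begin{equation}\label{good}
u_0=\eps^2x_+(s_0)\in\bigcup_{j\ge3}\Pc_j,\qquad \eps^2x_-(s_0)\notin\Pc .
\end{equation}
We show that $\widehat\Zc$ cannot be continued along $[0,s_0]$.

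By (\ref{roots}), $x_+'(s_0)\ne0$. Hence $\delta(\sigma)\ge|\sigma-s_0|/M$ on the segment. Let $s\to s_0$ along the segment. By (\ref{dom}), the convolution terms in (\ref{Psi}) add up to $O(\log(1/|s-s_0|))$. For the other terms, (\ref{dom}) justifies dominated convergence, and so
\[
\lim_{s\to s_0}(s-s_0)\Psi(s)=\frac1{\eps^2x_+'(s_0)\sqrt{1-e^{-s_0}}}\ \sum_\nu\Big(\frac{\eps^2}2\Big)^{|\nu|}\Res_{u=u_0}G_\nu .
\]
By Theorem \ref{row}(b), this limit is not zero. But if $\widehat\Zc$ were holomorphic near the closed segment, then $\Psi=(\omega*\widehat\Zc)'$ would be holomorphic at $s_0$.

\medskip
\emph{Step 5: every ray is blocked.}
Suppose that $\widehat F$ continues along $[0,s(\theta)]$ for some $\theta\in(\pi/2,3\pi/2)$. By Lemma \ref{log}, $\widehat\Zc$ is then holomorphic in a convex neighborhood $V$ of this segment.

Call a direction generic if its ray avoids $\Sc$, avoids the corners, and is nowhere tangent to $\Gamma$. By Sard's theorem, applied to $\arg s$ on $\Gamma$, almost every direction is generic. We may assume that $\theta$ is generic. Indeed, if $\theta\ne\pi$, turn the ray slightly towards the negative real axis, to a generic direction $\theta'$. The new ray reaches the height $\im s(\theta)$ at a point of $V$ to the left of $\Gamma$, so $[0,s(\theta')]\subset V$. If $\theta=\pi$, the same inclusion holds for all nearby $\theta'$ by the continuity of $\gamma$.

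Put $s_*=s(\theta)$, and label the roots so that $|x_+(s_*)|=\rho>|x_-(s_*)|$. The point $\eps^2x_-(s_*)$ lies in the open disc $|u|<1/t$ and does not belong to $\Pc$. So there is a small disc $\Delta$ about $s_*$ on which $x_+$ is conformal, $\eps^2x_-$ avoids $\Pc$, and $\eps^2x_+$ avoids $\Pc_1\cup\Pc_2$. Every point of $\Sc\cap\Delta$ then satisfies (\ref{good}).

The set $\Pc$ accumulates at $\eps^2x_+(s_*)$, so there are points $s_n\in\Sc\cap\Rc$ tending to $s_*$. Since the ray crosses $\Gamma$ transversally at $s_*$, we have $[0,s_n]\subset\Rc\cap V$ for large $n$. Moreover $[0,s_*]\setminus\Delta$ is a compact subset of the open set $\Rc\setminus\Sc$. So for large $n$ the segment $[0,s_n]$ meets $\Sc$ only inside $\Delta$.

Let $s_0$ be the first point of $\Sc$ on such a segment. By Step 4, $\widehat\Zc$ cannot be continued along $[0,s_0]$. This contradicts $[0,s_0]\subset V$, and statement C follows. The proof of Theorem \ref{main} is complete. \qed

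\section{Appendix}

We prove the estimate used in Lemma \ref{entire}. A partition of $n$ with $k$ boxes of content $c$ contains a rectangle with sides $k$ and $k+|c|$, so $k\le n/(1+|c|)$. Consequently both the contents and the contents shifted by $-1$ satisfy the multiplicity hypothesis of the following lemma.

\begin{lem}\label{content}
Let $c_1,\dots,c_n$ be integers, among which each value $c$ occurs at most $2n/(1+|c|)$ times. If $N\in\mathbb C$ and $|2N+c_i|\ge1$ for all $i$, then
\[
\prod_{i=1}^n\Big|\frac{N+c_i}{2N+c_i}\Big|\le C^n .
\]
\end{lem}

\begin{proof}
The factor belonging to $c$ is at most $1+|N|/|2N+c|$, which is at most $2$ if $|2N+c|\ge|N|$. Suppose that there are other values of $c$. Then $|N|>1$, and each such value has $|c|>|N|$, so it occurs at most $2n/|N|$ times. There are at most $3|N|$ such values. When they are listed in order of increasing $|2N+c|$, the $j$-th has $|2N+c|\ge\max(1,(j-1)/2)\ge j/3$. The logarithm of their contribution is therefore at most
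\[
\frac{2n}{|N|}\int_0^{3|N|}\log\Big(1+\frac{3|N|}y\Big)\,dy=12\,n\log2 .\qedhere
\]
\end{proof}

\section{Conclusions}

The integral (\ref{ZN}) shows that the existence of a genus expansion, in the sense of \cite{EM}, does not bring resurgence with it. For this integral, at arbitrarily weak coupling:
\begin{itemize}
\item $\log Z_N$ has a complete expansion in $N^{-2}$, whose coefficients are analytic in one common polydisc and grow at most like $C^g(2g)!$;
\item the singularities of the Borel transform accumulate along two curves, which block every ray off the imaginary axis;
\item there is no Borel sum in any direction $|\theta|<\pi/2$, and hence no lateral sum along the real axis.
\end{itemize}

A general resurgence theorem for matrix integrals must therefore contain a hypothesis which excludes interactions such as the coupling of $\Tr U^k$ to $\Tr U^{2k}$. Two questions remain open. The first is whether such a hypothesis holds for generic polynomial actions; our example is special, in that its planar limit is trivial. The second is whether a natural boundary can occur with Hermitian matrices alone. There the traces are Gaussian only to leading order, and Lemma \ref{gauss} has no direct analogue.

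\end{document}
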